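\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\fy}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Threshold corotational wave maps: a short proof]{A short proof of the threshold dynamics\\ for corotational wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez proved that a degree-0 corotational wave map $\R^{1+2}\to\mathbb S^2$ of energy $8\pi$ scatters in at least one time direction, and that in the other it either scatters or blows up as a two-bubble at the rate $\la|\log\la|\sim(T_+-t)^2$. He also showed that blow-up occurs. We give a short proof of these results. Beyond the Cauchy theory, the only fact about wave maps that we quote is the classical vanishing of energy in the self-similar region. An exact identity for the Bogomol'nyi defect replaces the linearized modulation analysis. It shows that a solution can stay close to a two-bubble only for a time much shorter than the outer scale. This makes profile decompositions, sequential soliton resolution and the no-return argument unnecessary. The same proof gives scattering below $8\pi$.
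\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wave maps}

A map $\R^{1+2}\to\mathbb S^2$ is \emph{corotational} if in polar coordinates it has the form $(\sin\psi\cos\theta,\sin\psi\sin\theta,\cos\psi)$ with $\psi=\psi(t,r)$. It is a wave map when
\begin{equation}\label{eq:wm}
\p_t^2\psi-\p_r^2\psi-\frac1r\p_r\psi+\frac{\sin2\psi}{2r^2}=0 .
\end{equation}
We write $\vec\psi=(\psi,\psi_t)$. The flow conserves the energy
\[
\E(\vec\psi)=\pi\int_0^\infty e\,r\,dr,\qquad e:=\psi_t^2+\psi_r^2+\frac{\sin^2\psi}{r^2}.
\]
The equation and the energy are invariant under time translation, time reversal, $\psi\mapsto-\psi$, and the scaling $\psi\mapsto\psi(t/\la,r/\la)$. The finite energy data that vanish at $r=0$ and at $r=\infty$ are said to have \emph{degree $0$}. They form the space $\HH_0=H\times L^2$, where
\[
\|f\|_{L^2}^2=\int_0^\infty f^2\,r\,dr,\qquad \|f\|_H^2=\int_0^\infty\Big(f_r^2+\frac{f^2}{r^2}\Big)r\,dr .
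\]
A solution \emph{scatters} in forward time if it is forward global and converges in $\HH_0$, as $t\to\infty$, to a solution of $\fy_{tt}-\fy_{rr}-r^{-1}\fy_r+r^{-2}\fy=0$. The obstruction to scattering is the harmonic map
\[
Q(r)=2\arctan r,\qquad Q_\la(r)=Q(r/\la),\qquad \vec Q_\la=(Q_\la,0).
\]
It has energy $4\pi$ and satisfies $rQ'=\sin Q$ and $Q(1/r)=\pi-Q(r)$.

\subsection{History and motivation}

Shatah and Tahvildar-Zadeh \cite{STZ92} showed that no energy remains in the self-similar region of a singularity. Struwe \cite{Struwe} deduced that a harmonic map must bubble off. In degree $0$ a bubble has to be unwound, which doubles its cost, and C\^ote, Kenig, Lawrie and Schlag \cite{CKLS1} proved that all solutions in $\HH_0$ with $\E<8\pi$ scatter. In equivariance classes $k\ge2$, Jendrej \cite{J} constructed two-bubble solutions at the corresponding threshold, and Jendrej and Lawrie \cite{JL1} classified the threshold dynamics. The corotational case was settled by Rodriguez \cite{R}.

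The proof in \cite{R} starts from the theorem of \cite{CKLS1}, nonlinear profile decompositions, and the sequential soliton resolution of C\^ote \cite{Cote} and Jia and Kenig \cite{JK}. It then has two long steps. One is a modulation analysis around $Q_\la-Q_\mu$, which is delicate because $rQ'\notin L^2$. The other is a no-return argument, in which time is divided into intervals of compactness and intervals of proximity to a two-bubble.

Soliton resolution in continuous time has since been proved by Duyckaerts, Kenig, Martel and Merle \cite{DKMM} and by Jendrej and Lawrie \cite{JL3}. It can be substituted for the no-return argument, but it is a harder theorem, and it gives neither the blow-up rate nor the existence of a threshold blow-up solution. The short proof of two-bubble resolution in \cite{JL2} takes the classification in \cite{R} as an input. Our aim is to prove the results of \cite{R} without any form of soliton resolution or concentration compactness, and without linearizing the equation.

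\subsection{Main results}

\begin{thm}[Main Theorem 1]\label{t:exist}
There is a solution $\vec\psi_c:(0,\infty)\to\HH_0$ of \eqref{eq:wm} with $\E(\vec\psi_c)=8\pi$ which blows up at $t=0$. For small $t>0$ there is a continuous scale $\la_c(t)>0$, tending to $0$ with $t$, such that
\[
\frac1Ct^2\le\la_c(t)|\log\la_c(t)|\le Ct^2,\qquad \lim_{t\to0^+}\big\|\vec\psi_c(t)-(\vec Q_{\la_c(t)}-\vec Q)\big\|_{\HH_0}=0 .
\]
\end{thm}

\begin{thm}[Main Theorem 2]\label{t:main}
Let $\vec\psi:(T_-,T_+)\to\HH_0$ be a maximal solution of \eqref{eq:wm} with $\E(\vec\psi)\le8\pi$. Then at least one of $T_-$, $T_+$ is infinite. Moreover:
\begin{itemize}
\item If $T_+=\infty$, then $\vec\psi$ scatters in forward time.
\item If $T_+<\infty$, then $\E(\vec\psi)=8\pi$, and there are $\iota\in\{\pm1\}$ and positive $C^1$ functions $\la,\mu$, defined near $T_+$, such that
\[
\big\|\vec\psi(t)-\iota(\vec Q_{\la(t)}-\vec Q_{\mu(t)})\big\|_{\HH_0}\to0,\qquad\la(t)\to0,\qquad\mu(t)\to\mu_0\in(0,\infty)
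\]
as $t\to T_+$. For an absolute constant $C$ and all $t$ close to $T_+$,
\begin{equation}\label{eq:rate}
\frac1C\Big(\frac{T_+-t}{\mu_0}\Big)^2\le\frac{\la(t)}{\mu_0}\Big|\log\frac{\la(t)}{\mu_0}\Big|\le C\Big(\frac{T_+-t}{\mu_0}\Big)^2 .
\end{equation}
\end{itemize}
The corresponding statements hold at $T_-$.
\end{thm}

\begin{rem}
For $\E=8\pi$ these are the two main theorems of \cite{R}. For $\E<8\pi$, Theorem \ref{t:main} is the corotational threshold theorem of \cite{CKLS1}, which we do not assume. In the arXiv version of \cite{R} the outer terms of \eqref{eq:rate} are written with $T_+-t$ in place of $(T_+-t)/\mu_0$. This corresponds to the normalization $\mu_0=1$, and \eqref{eq:rate} is the scale invariant form.
\end{rem}

\subsection{Outline}

Let $w=\psi_r-r^{-1}\sin\psi$ be the defect in the Bogomol'nyi equation. Smooth compactly supported solutions satisfy the exact identity
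\begin{equation}\label{eq:key}
-\frac d{dt}\int_0^\infty(1-\cos\psi)\,\psi_t\,dr=\int_0^\infty\sin\psi\,(w^2-\psi_t^2)\,dr .
\end{equation}
Suppose that $\psi$ is close to $Q_\la-Q_\mu$ with $\la\ll\mu$. The inner bubble solves $w=0$. The outer bubble has the opposite orientation and contributes $8/\mu$ to the right side of \eqref{eq:key}. So the attraction between the bubbles can be read off without expanding an interaction term. In Section \ref{s:mod} we correct \eqref{eq:key} near $r=\la$ and obtain a function $b(t)$ with
\[
b'\gtrsim\frac1\mu,\qquad b^2\lesssim\frac\la\mu\Big|\log\frac\la\mu\Big| .
\]
Hence a solution stays close to a two-bubble only for a time $o(\mu)$. The same two inequalities give the lower bound in \eqref{eq:rate}. The upper bound follows from the Cauchy--Schwarz inequality.

Section \ref{s:dyn} contains the classification. In the self-similar region $\psi$ converges to $0$ or to $\pm\pi$ as $t\to T_+$. If the limit is $\pm\pi$, the energy bound forces convergence to a two-bubble in continuous time, and Section \ref{s:mod} applies. If the limit is $0$, any concentration inside the cone would produce an outermost harmonic map that persists for a time comparable to its scale. That map would be the outer half of a two-bubble, and Section \ref{s:mod} forbids it to last so long. So the interior of the cone empties and the solution scatters. Theorem \ref{t:exist} follows in Section \ref{s:constr} by a limiting argument.

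Several ideas are borrowed. The strategy of finding a corrected momentum $b$ with $b'$ bounded below comes from \cite{J,JL1,R}. Localized virial corrections go back to Rapha\"el and Szeftel \cite{RSz}. The Bogomol'nyi factorization was combined with Morawetz estimates in \cite{RS,RR}, and the nonlinear variable $w$ was used by Bejenaru, Krieger and Tataru \cite{BKT}. In Section \ref{s:dyn}, the selection of times and the extraction of a harmonic map follow \cite{Struwe,Cote}, and the use of a second multiplier follows \cite{JK}. The closest result to that section is C\^ote's theorem \cite{Cote} that solutions with $\sup|\psi|<\pi$ scatter. The virial argument against blow-up in both directions is taken from \cite{JL1,R}. As in \cite{R}, the construction follows the scheme of Merle \cite{Merle} and Martel \cite{Martel}. What is new here, to our knowledge, is the functional built on \eqref{eq:key}, and the observation that the bound $o(\mu)$ can replace the compactness and no-return analysis.

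\section{Preliminaries}

From now on all data and solutions lie in $\HH_0$ and have energy at most $8\pi$, except for smooth approximations used to justify identities. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ are absolute unless we say otherwise. In the variable $x=\log r$ the space $H$ is $H^1(\R)$. Thus $\|f\|_{L^\infty}\le\|f\|_H$, and the inversion $r\mapsto1/r$ is an isometry of $H$. We set $E(t;r_1,r_2)=\int_{r_1}^{r_2}e\,r\,dr$, so that $E(t;0,\infty)\le8$.

Given $(\psi_0,\psi_1)$ and $\rho>0$, completing the square on each side of $\rho$ gives
\begin{equation}\label{eq:bog}
\begin{split}
D(\rho)&:=\|\psi_1\|_{L^2}^2+\int_0^\rho\Big(\p_r\psi_0-\frac{\sin\psi_0}r\Big)^2r\,dr+\int_\rho^\infty\Big(\p_r\psi_0+\frac{\sin\psi_0}r\Big)^2r\,dr\\
&=\frac1\pi\E(\psi_0,\psi_1)-8+4\big(1+\cos\psi_0(\rho)\big)\le2\big(\pi-\psi_0(\rho)\big)^2 .
\end{split}
\end{equation}
If $|\psi_0(\rho)|=\pi$, then $D(\rho)=0$, and uniqueness for $r\p_r\psi_0=\sin\psi_0$ contradicts $\psi_0(0)=0$. So $|\psi|<\pi$ everywhere, and therefore
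\begin{equation}\label{eq:ptwise}
\psi(t,r)^2\lesssim1-\cos\psi(t,r)\le\min\{E(t;0,r),\,E(t;r,\infty)\}.
\end{equation}

\subsection{Cauchy theory}\label{s:cauchy}

The substitution $u=\psi/r$ identifies $\HH_0$ with radial $\dot H^1\times L^2(\R^4)$. It turns \eqref{eq:wm} into
\begin{equation}\label{eq:4d}
\p_t^2u-\Delta_{\R^4}u=N,\qquad N=\frac{2\psi-\sin2\psi}{2r^3},\qquad|N|\lesssim|u|^3 .
\end{equation}
On $J\times\R^4$, with $t_0\in J$, we have the Strichartz estimates \cite{KT}
\begin{equation}\label{eq:strich}
\|u\|_{L^2_tL^8_x}+\|u\|_{L^3_tL^6_x}\lesssim\|\vec u(t_0)\|_{\dot H^1\times L^2}+\|N\|_{L^1_tL^2_x}.
\end{equation}
Put $\|\psi\|_{S(J)}=\|u\|_{L^3_t(J;L^6_x(\R^4))}$. We use the following standard facts \cite{STZ94,CKM}.

Each datum in $\HH_0$ has a unique maximal solution $\vec\psi\in C((T_-,T_+);\HH_0)$ whose $S$ norm is finite on compact subintervals. The flow is continuous in the data, preserves smoothness of $u$, conserves energy, and has finite speed of propagation. Small data give global solutions with $\|\psi\|_{S(\R)}\le1$. If $\|\psi\|_{S([t_0,T_+))}<\infty$, then $T_+=\infty$ and $\vec\psi$ scatters. Finally,
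\begin{equation}\label{eq:flux}
E(s;0,R)\le E(t;0,R+|t-s|).
\end{equation}
The identities below are computed for smooth solutions with compactly supported data. Their integrated forms extend to all solutions by continuity of the flow.

On each annulus $r_1\le r\le r_2$, the energy bounds $\psi$ in $L^\infty_tH^1_r$ and $\psi_t$ in $L^\infty_tL^2_r$. Hence any family of solutions defined on a compact interval $J$ is locally equicontinuous on $J\times(0,\infty)$.

\begin{lem}\label{l:cauchy}
\textup{(a)} There is $\eps_0>0$ such that if $E(t_0;0,R)\le\eps_0$ and $0<h<R$, then $\|\psi\|_{S(J)}\le C(h/R)$, where $J=[t_0-h,t_0+h]\cap(T_-,T_+)$.

\textup{(b)} If $T_+=\infty$ and $\|\psi(t)\|_{L^\infty}\to0$ as $t\to\infty$, then $\vec\psi$ scatters in forward time.
\end{lem}

\begin{proof}
(a) For $r>R$ replace $\vec\psi(t_0)$ by $(R\psi(t_0,R)/r,0)$. The new data are small by \eqref{eq:ptwise}, and their evolution agrees with $\psi$ on $J\times(0,R-h)$. On $r\ge R-h$, the bound $|u|\le\pi/r$ gives $\|u(t)\|_{L^6(r\ge R-h)}^3\lesssim(R-h)^{-1}$.

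(b) For large $t$ we have $\|\vec\psi(t)\|_{\HH_0}\lesssim1$, and so $\|u(t)\|_{L^4}^4\lesssim\|\psi(t)\|_{L^\infty}^2\|\psi(t)\|_H^2\to0$. Let $X(t)=\|u\|_{L^2([t_0,t];L^8)}$. This is finite and continuous by \eqref{eq:strich}, and $X(t_0)=0$. Since $\|u\|_{L^6}^3\le\|u\|_{L^4}\|u\|_{L^8}^2$, \eqref{eq:strich} gives $X\le C+\eps X^2$, where $\eps\to0$ as $t_0\to\infty$. For large $t_0$ it follows that $X\le2C$, and then $\|\psi\|_{S([t_0,\infty))}<\infty$.
\end{proof}

\subsection{The self-similar region}

The next theorem is our only other input on wave maps. Part (a) is \cite[Lemma 2.2]{STZ92}. Part (b) is \cite[Proposition 2.1]{CKLS2} and goes back to Christodoulou and Tahvildar-Zadeh \cite{CTZ}. Both are proved by integrating the conservation laws along characteristics. We quote them in the finite energy form given in \cite[Section 2.1]{Cote}.

\begin{thm}\label{t:ss}
Let $\vec\psi$ be a finite energy solution of \eqref{eq:wm} and let $0<\alpha<1$.

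\textup{(a)} If $T_+<\infty$, then $E(t;\alpha(T_+-t),T_+-t)\to0$ as $t\to T_+$.

\textup{(b)} If $T_+=\infty$, then $\limsup_{t\to\infty}E(t;\alpha t,t-A)\to0$ as $A\to\infty$.
\end{thm}

We will combine it with two identities, obtained by multiplying \eqref{eq:wm} by $r^2\psi_r$ and by $r\sin\psi$:
\begin{align}
\p_t(r^2\psi_t\psi_r)-\tfrac12\p_r\big(r^2\psi_t^2+r^2\psi_r^2-\sin^2\psi\big)&=-r\psi_t^2,\label{eq:vir1}\\
\p_t(r\psi_t\sin\psi)-\p_r(r\psi_r\sin\psi)&=r\cos\psi\,(2\psi_t^2-e).\label{eq:vir2}
\end{align}
Each of the four differentiated quantities is bounded in absolute value by $r^2e$.

\subsection{Near two-bubble maps}

We measure proximity to a two-bubble by
\[
\bfd(\psi_0):=\pi-\sup_{r>0}\psi_0(r).
\]
The scales are given by explicit formulas. Fix a smooth even function $\Theta$ which vanishes on $[0,1]$, is nondecreasing on $[1,2]$, and is constant on $[2,\infty)$. Normalize it by $\int_0^\infty\Theta(\pi-Q)\,dr=1$. When $\bfd(\psi_0)\le1$, define
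\begin{equation}\label{eq:scales}
\mu:=\int_0^\infty\Theta(\psi_0)\,dr,\qquad\frac1\la:=\int_0^\infty\Theta(\psi_0)\,\frac{dr}{r^2},\qquad\de:=\Big(\frac\la\mu\Big)^{1/2},\qquad\om:=\de|\log\de|^{1/2}.
\end{equation}
Note that inversion exchanges $\mu$ and $1/\la$.

\begin{prop}\label{p:static}
There is $\eta_0>0$ such that if $\bfd(\psi_0)\le\eta_0$, then $\de\sim\bfd(\psi_0)$ and
\begin{equation}\label{eq:close}
\|(\psi_0-Q_\la+Q_\mu,\psi_1)\|_{\HH_0}\lesssim\de .
\end{equation}
Consequently
\begin{equation}\label{eq:conseq}
\sup_{r\le\sqrt{\la\mu}}|\psi_0-Q_\la|\lesssim\de,\qquad D(\sqrt{\la\mu})\lesssim\de^2,\qquad\|\psi_0\|_H\lesssim|\log\de|^{1/2}.
\end{equation}
\end{prop}

The estimate \eqref{eq:close} is the analogue of \cite[Lemma 3.1]{JL1}. We derive it from a first order ODE. In the next lemma it matters that the constant $\frac9{10}$ is less than $1$.

\begin{lem}\label{l:ode}
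Let $\phi\in H$ and $0<\ell\le\rho$, with $\phi(\ell)=\pi/2$. If $\eps:=\|\phi_r-r^{-1}\sin\phi\|_{L^2(r\le\rho)}$ is small enough, then
\[
\sup_{r\le\rho}|\phi-Q_\ell|\le\tfrac9{10}\eps,\qquad\|\phi-Q_\ell\|_{H(r\le\rho)}\lesssim\eps .
\]
\end{lem}

\begin{proof}
Use the variable $x=\log(r/\ell)\le\log(\rho/\ell)$, in which $\cos Q_\ell=-\tanh x$. Put $g=\phi-Q_\ell$ and $h=\phi_x-\sin\phi$, so that $g(0)=0$ and $\|h\|_{L^2(dx)}=\eps$. Then $g_x+g\tanh x=h+q$ with $|q|\le g^2/2$. Hence
\[
g(x)=\int_0^x\frac{\cosh s}{\cosh x}\,(h+q)(s)\,ds .
\]
As a function of $s$ between $0$ and $x$, the kernel has $L^1$ norm $\tanh|x|\le1$. Its squared $L^2$ norm is $\frac12(\tanh|x|+|x|\cosh^{-2}x)\le\frac34$, because $\cosh^2x\ge2|x|$. So the maximum $G(x)$ of $|g|$ between $0$ and $x$ satisfies $G\le\frac{\sqrt3}2\eps+\frac12G^2$. Since $\frac{\sqrt3}2<\frac9{10}$, continuity gives $G\le\frac9{10}\eps$.

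The kernel is also at most $2\exp(-|x-s|)$. On any bounded interval containing $0$, Young's inequality therefore gives $\|g\|_{L^2(dx)}\lesssim\eps+\eps\|g\|_{L^2(dx)}$. Thus $\|g\|_{L^2(dx)}\lesssim\eps$, and the equation gives the same bound for $g_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:static}]
Write $\bfd=\bfd(\psi_0)$ and let $\rho_0$ be a maximum point of $\psi_0$. Choose $\ell<\rho_0<m$ with $\psi_0(\ell)=\psi_0(m)=\pi/2$, and put $\sigma=\sqrt{\ell/m}$. Suppose that $\rho\in[\ell,m]$ and that $D(\rho)$ is small. Let $\eps_-^2$ and $\eps_+^2$ be the two integrals in \eqref{eq:bog}. Lemma \ref{l:ode}, applied to $\psi_0(r)$ and to $\psi_0(1/r)$, gives
\begin{equation}\label{eq:twoside}
\begin{gathered}
\sup_{r\le\rho}|\psi_0-Q_\ell|\le\tfrac9{10}\eps_-,\qquad\sup_{r\ge\rho}|\psi_0-(\pi-Q_m)|\le\tfrac9{10}\eps_+,\\
\|\psi_0-Q_\ell\|_{H(r\le\rho)}+\|\psi_0-(\pi-Q_m)\|_{H(r\ge\rho)}\lesssim D(\rho)^{1/2}.
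\end{gathered}
\end{equation}

We use this twice. First take $\rho=\rho_0$, where $D(\rho_0)\le2\bfd^2$. Evaluating \eqref{eq:twoside} at $\rho_0$ gives $\ell/\rho_0\lesssim\bfd$ and $\rho_0/m\lesssim\bfd$, so $\sigma\lesssim\bfd$. At $\rho_1:=\sqrt{\ell m}$, both $Q_\ell$ and $\pi-Q_m$ take the value $\pi-Q(\sigma)\ge\pi-2\sigma$. Thus $\kappa:=\pi-\psi_0(\rho_1)\lesssim\bfd$, and $D(\rho_1)\le2\kappa^2$ is small.

Now take $\rho=\rho_1$. Then $\min(\eps_-,\eps_+)\le\kappa$, and evaluating \eqref{eq:twoside} at $\rho_1$ gives $\kappa\le2\sigma+\frac9{10}\kappa$. Therefore $\bfd\le\kappa\le20\sigma$ and $D(\rho_1)\lesssim\sigma^2$. Since $\|Q_m\|_{H(r\le\rho_1)}+\|\pi-Q_\ell\|_{H(r\ge\rho_1)}\lesssim\sigma$, we obtain
\[
\|(\psi_0-Q_\ell+Q_m,\psi_1)\|_{\HH_0}\lesssim\sigma\sim\bfd .
\]

It remains to compare $(\ell,m)$ with $(\la,\mu)$. The integrand in $\mu-m=\int_0^\infty[\Theta(\psi_0)-\Theta(\pi-Q_m)]\,dr$ is $O(1)$ for $r\le\rho_1=\sigma m$. By \eqref{eq:twoside} it is $O(\sigma)$ for $r\ge\rho_1$ and vanishes for $r\ge4m$. So $\mu/m=1+O(\sigma)$, and by inversion $\la/\ell=1+O(\sigma)$. As $rQ'\in H$, this gives $\|Q_\la-Q_\ell\|_H+\|Q_\mu-Q_m\|_H\lesssim\sigma\sim\de$, which proves \eqref{eq:close}.

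The first bound in \eqref{eq:conseq} follows because $Q_\mu\le2\de$ for $r\le\sqrt{\la\mu}$. The second follows from the first and \eqref{eq:bog}. The third follows from $\|Q_\la-Q_\mu\|_H^2\lesssim\log(\mu/\la)$.
\end{proof}

\section{A monotonicity formula for two-bubble solutions}\label{s:mod}

For a solution $\vec\psi$ we write $\bfd(t)=\bfd(\psi(t))$, and we define $\la(t),\mu(t),\de(t),\om(t)$ by \eqref{eq:scales}. We put
\[
v:=\psi_t,\qquad w:=\psi_r-\frac{\sin\psi}r .
\]

\subsection{First order equations}

\begin{lem}\label{l:speed}
On any interval where $\bfd\le\eta_0$, the functions $\la,\mu$ are $C^1$ and $|\la'|+|\mu'|\lesssim\de$.
\end{lem}

\begin{proof}
By \eqref{eq:close} (with $\eta_0$ small), $\Theta(\psi)$ and $\Theta'(\psi)$ are supported in $\la/4\le r\le4\mu$. So we may differentiate under the integrals in \eqref{eq:scales}. Since $|\Theta'(\psi)|\lesssim|\sin\psi|$,
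\[
|\mu'|+\la^2|(1/\la)'|\lesssim\int_0^\infty|v\sin\psi|\,dr\le\|r^{-1}\sin\psi\|_{L^2}\|v\|_{L^2}\lesssim\de.\qedhere
\]
\end{proof}

In terms of $v$ and $w$, equation \eqref{eq:wm} gives
\[
v_t=w_r+\frac{1+\cos\psi}r\,w,\qquad w_t=v_r-\frac{\cos\psi}r\,v .
\]
From this system and $\psi_r=w+r^{-1}\sin\psi$ we obtain, for any smooth $F=F(r,\psi)$,
\begin{align}
\p_t(Fv)-\p_r(Fw)&=F_\psi\,(v^2-w^2)+\frac wr\,\B F,\label{eq:id1}\\
\p_t(r^2vw)-\tfrac12\p_r\big(r^2(v^2+w^2)\big)&=-r\big[(1+\cos\psi)(v^2-w^2)+w^2\big].\label{eq:id2}
\end{align}
Here the derivatives on the left are total derivatives, and
\[
\B F:=(1+\cos\psi)F-rF_r-\sin\psi\,F_\psi .
\]
Substitution shows that
\begin{equation}\label{eq:kernel}
\B(1-\cos\psi)=\B(r\sin\psi)=\B\big(r^2(1+\cos\psi)\big)=0 .
\end{equation}
The first of these three multipliers gives \eqref{eq:key}.

\subsection{Refined control of the scales}

The identity \eqref{eq:key} needs two corrections near the inner bubble. First, its right side is not controlled by the energy near $r=0$. We repair this with the other two multipliers in \eqref{eq:kernel}. Second, the term $-v^2\sin\psi$ has the wrong sign. We cancel it with \eqref{eq:id2}.

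\begin{prop}\label{p:mono}
There is $\eta_1\in(0,\eta_0]$ with the following property. If $\bfd\le\eta_1$ on an interval $J$, then there is $b\in C^1(J)$ such that
\begin{equation}\label{eq:b}
b'\ge\frac1{10\mu},\qquad|b|\lesssim|\log\de|^{1/2}\|\psi_t\|_{L^2}\lesssim\om .
\end{equation}
\end{prop}

\begin{proof}
Let $L\ge4$ be a large constant, to be fixed below. Constants that depend on $L$ are denoted by $C_L$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with
\[
\chi=1\text{ on }[0,\sqrt L],\qquad\chi=0\text{ on }[L,\infty),\qquad|y\chi'(y)|\le4/\log L .
\]
Define
\begin{align*}
\Gamma(y,\psi)&:=(1-\cos\psi)-2y\sin\psi+y^2(1+\cos\psi)=(1+y^2)\big(1-\cos(\psi-Q(y))\big),\\
f(y,\psi)&:=1-\cos\psi-\chi(y)\Gamma(y,\psi).
\end{align*}
The function $\Gamma$ vanishes to second order on the curve $\psi=Q(y)$. For $y\le1$ we have $f=2y\sin\psi-y^2(1+\cos\psi)$, so $f/y$ is smooth up to $y=0$. In particular,
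\begin{equation}\label{eq:fbounds}
|f|\le|\psi|+C_L\,y\mathbf 1_{y\le L},\qquad|f_\psi|+|f_{\psi\psi}|\le C_L\,y .
\end{equation}
From now on $y=r/\la(t)$. We set
\begin{equation}\label{eq:bdef}
b(t):=-\int_0^\infty\Big(f(y,\psi)\,v+\frac{\chi(y)}\la\,r^2vw\Big)dr .
\end{equation}

\emph{Step 1: the derivative of $b$.} By \eqref{eq:kernel} we have $\B\Gamma=0$, and hence $\B f=y\chi'\Gamma$. So \eqref{eq:id1}, \eqref{eq:id2} and $\p_ty=-y\la'/\la$ give
\begin{equation}\label{eq:bprime}
b'=\int_0^\infty f_\psi\,(w^2-v^2)\,dr+\int_0^\infty y\Big[\chi(1+\cos\psi)(v^2-w^2)+\chi w^2+\frac{y\chi'}2(v^2+w^2)\Big]dr+\mathrm{Err},
\end{equation}
where
\[
\mathrm{Err}=\frac1\la\int_0^{L\la}\Big[-\chi'\Gamma\,w+\la'\,yf_y\,v+\la'\,y(y\chi)'\,rvw\Big]dr .
\]
For smooth solutions this computation is valid with any positive $C^1$ function $\la(t)$. With $\la(t)$ held fixed, \eqref{eq:fbounds} shows that all terms in \eqref{eq:bdef} and \eqref{eq:bprime} are continuous in $\vec\psi\in\HH_0$. So \eqref{eq:bprime} holds for our solution, and $b\in C^1(J)$.

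\emph{Step 2: the inner bubble.} Take $\eta_1$ so small that $L\de\le1$, that is, $L\la\le\sqrt{\la\mu}$. By \eqref{eq:conseq},
\begin{equation}\label{eq:core}
\sup_{y\le L}|\psi-Q(y)|\lesssim\de,\qquad\int_0^\infty v^2\,r\,dr+\int_0^{L\la}w^2\,r\,dr\lesssim\de^2=\frac\la\mu .
\end{equation}
Hence $|\Gamma|\le C_L\de^2$ and $|f_y|\le C_L\de$ for $y\le L$. Also $\int_0^{L\la}y(|v|+|w|)\,dr\lesssim L\de$ by Cauchy--Schwarz. With Lemma \ref{l:speed} this yields
\[
|\mathrm{Err}|\le C_L\,\de^3/\la=C_L\,\de/\mu .
\]
On the curve $\psi=Q(y)$ we have $f_\psi/y=y^{-1}\sin Q=1+\cos Q$. Since $f_\psi/y$ is smooth, \eqref{eq:core} gives
\[
|f_\psi-y(1+\cos\psi)|\le C_L\,\de\,y\qquad\text{for }y\le L .
\]
For $y\ge L$ we have $f_\psi=\sin\psi$. Therefore \eqref{eq:bprime} implies
\begin{multline*}
b'\ge\int_{L\la}^\infty\sin\psi\,(w^2-v^2)\,dr\\
+\frac1\la\int_0^{L\la}\Big[(1-\chi)(1+\cos\psi)(w^2-v^2)+\chi w^2+\frac{y\chi'}2(v^2+w^2)\Big]r\,dr-\frac{C_L\de}\mu .
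\end{multline*}
We discard $\chi w^2\ge0$. In the second integral $0\le(1-\chi)(1+\cos\psi)\lesssim L^{-1}+\de$ and $|y\chi'|\le4/\log L$. In the first, $\int_{L\la}^\infty v^2\,dr\le(L\la)^{-1}\|v\|_{L^2}^2$. By \eqref{eq:core} we conclude, with $C$ independent of $L$, that
\begin{equation}\label{eq:inner}
b'\ge\int_{L\la}^\infty w^2\sin\psi\,dr-\Big(\frac C{\log L}+C_L\de\Big)\frac1\mu .
\end{equation}

\emph{Step 3: the outer bubble.} We use $\psi<\pi$ and the uniform estimate $\psi=Q_\la-Q_\mu+O(\de)$. They show that $\sin\psi\ge0$ on $[L\la,2\mu]$ and that $\sin\psi\ge-C\de$ on $[2\mu,\infty)$. On $[\mu,2\mu]$ we have $\sin Q_\mu\ge\frac45$, so $\sin\psi\ge\frac12$. Since $Q(2)-Q(1)>\frac35$,
\[
\int_\mu^{2\mu}w\,dr\le\psi(t,2\mu)-\psi(t,\mu)\le-\frac12,\qquad\text{and hence}\qquad\int_\mu^{2\mu}w^2\,dr\ge\frac1{4\mu}.
\]
Finally $\int_{2\mu}^\infty w^2\,dr\le\mu^{-1}\|w\|_{L^2}^2\lesssim\mu^{-1}$. Inserting these bounds in \eqref{eq:inner} gives
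\[
\mu b'\ge\frac18-\frac C{\log L}-C_L\de .
\]
Fix $L$ large and then $\eta_1$ small. This proves the first inequality in \eqref{eq:b}. For the others, \eqref{eq:bdef} and \eqref{eq:fbounds} give $|b|\lesssim(1+\|\psi\|_H+\|w\|_{L^2})\|v\|_{L^2}$, and we apply \eqref{eq:conseq} and \eqref{eq:close}.
\end{proof}

\begin{cor}\label{c:short}
If $\bfd\le\eta_1$ on $[t_1,t_2]$, then $\mu\sim\mu(t_1)$ on $[t_1,t_2]$ and
\begin{equation}\label{eq:short}
t_2-t_1\lesssim\mu(t_1)\big(\om(t_1)+\om(t_2)\big).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:b}, $\int_{t_1}^{t_2}\mu^{-1}dt\lesssim\om(t_1)+\om(t_2)\lesssim1$. Since $|\mu'|\lesssim1$, the variation of $\log\mu$ on $[t_1,t_2]$ is $O(1)$. Both claims follow.
\end{proof}

\begin{prop}\label{p:rate}
Suppose that $\bfd(t)\to0$ as $t\to T_+$. Then $T_+<\infty$, and all conclusions of the second alternative in Theorem \ref{t:main} hold with $\iota=1$.
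\end{prop}

\begin{proof}
Since $D\ge0$, \eqref{eq:bog} forces $\E(\vec\psi)=8\pi$. Proposition \ref{p:static} gives $\de\to0$ and the convergence to $\vec Q_\la-\vec Q_\mu$. By Corollary \ref{c:short}, $T_+<\infty$ and $\mu$ is bounded above and below near $T_+$. As $\mu$ is Lipschitz, it has a limit $\mu_0\in(0,\infty)$. Rescale so that $\mu_0=1$. Near $T_+$ we then have $\la\sim\de^2$ and $\la|\log\la|\sim\om^2$. So \eqref{eq:rate} amounts to $\om(t)\sim T_+-t$.

Letting $t_2\to T_+$ in \eqref{eq:short} gives $T_+-t\lesssim\om(t)$.

For the converse, fix $t_0$ near $T_+$, put $a=\de(t_0)$, and consider $Z(t):=\int_0^a\cos(\psi/2)\,dr$ for $t\ge t_0$. By Proposition \ref{p:static},
\[
|Z'|\le\|\psi\|_H\|\psi_t\|_{L^2}\lesssim\om .
\]
For $r\le a$ we have $\psi=Q_\la+O(a+\de)$. Since $\cos(Q_\la/2)=\la(\la^2+r^2)^{-1/2}$,
\[
Z(t)=\la(t)\operatorname{arsinh}\big(a/\la(t)\big)+O\big(a^2+a\de(t)\big).
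\]
Thus $Z(t_0)\gtrsim a^2|\log a|$, while $\limsup_{t\to T_+}Z(t)\lesssim a^2$. It follows that $\om(t_0)^2\lesssim\int_{t_0}^{T_+}\om\,dt$. Let $\Omega=\sup_{[t,T_+)}\om$. Taking the supremum over $t_0\in[t,T_+)$ gives $\Omega^2\lesssim(T_+-t)\Omega$, so $\om(t)\lesssim T_+-t$.
\end{proof}

\section{Dynamics of Threshold Solutions}\label{s:dyn}

Let $\vec\psi$ be as in Theorem \ref{t:main}, with $0\in(T_-,T_+)$. Set $\tau(t)=t$ if $T_+=\infty$, and $\tau(t)=T_+-t$ otherwise. By Theorem \ref{t:ss}, for every $\alpha\in(0,\frac12)$,
\begin{equation}\label{eq:ss}
E(t;\alpha\tau,\tau/2)\to0\qquad\text{as }t\to T_+ .
\end{equation}
By Sobolev embedding in $x=\log r$, $\sin\psi\to0$ uniformly on $\alpha\tau\le r\le\tau/2$. Since $\psi$ is continuous and $|\psi|<\pi$, there is $\iota\in\{-1,0,1\}$ such that, for every such $\alpha$,
\begin{equation}\label{eq:iota}
\sup_{\alpha\tau\le r\le\tau/2}|\psi(t,r)-\iota\pi|\to0\qquad\text{as }t\to T_+ .
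\end{equation}
The case $\iota=\pm1$ is covered by Proposition \ref{p:rate}. We turn to $\iota=0$.

\subsection{Vanishing of the interior energy}

\begin{prop}\label{p:empty}
If $\iota=0$, then $\liminf_{t\to T_+}E(t;0,\tau/2)=0$.
\end{prop}

\begin{proof}
Let $T$ be a parameter which tends to $\infty$ if $T_+=\infty$, and to $0$ otherwise. The interval $I_T:=\{t:T\le\tau(t)\le2T\}$ has length $T$.

\emph{Step 1: two averages.} We have $\int_0^{\tau/2}r^2e\,dr\le8\alpha\tau+\tau E(t;\alpha\tau,\tau/2)$ for every $\alpha$, so this integral is $o(\tau)$ by \eqref{eq:ss}. Let $\fy_0\ge0$ be any fixed smooth function with compact support in $(\frac12,3)\times[0,\frac14)$. Then $\fy(t,r):=\fy_0(\tau(t)/T,r/T)$ is supported in $r\le\tau/2$, and its first derivatives are $O(1/T)$. Testing \eqref{eq:vir1} and then \eqref{eq:vir2} against $\fy$ gives
\begin{equation}\label{eq:avg}
\iint\fy\,\psi_t^2\,r\,dr\,dt=o(T),\qquad\iint\fy\,e\cos\psi\;r\,dr\,dt=o(T).
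\end{equation}
In particular the function $k_T(t):=\int_0^{T/8}\psi_t^2\,r\,dr$ on $I_T$, extended by zero, satisfies $\|k_T\|_{L^1(\R)}=o(T)$.

\emph{Step 2: $\psi$ is small at most times.} We claim that the set
\[
B_T:=\Big\{t\in I_T:\ \sup_{r\le T/8}|\psi(t,r)|\ge1\Big\}
\]
has measure $o(T)$. Let $M$ be the uncentered Hardy--Littlewood maximal operator. By the weak $(1,1)$ inequality, it suffices to show that $Mk_T$ is eventually bounded below on $B_T$ by a positive constant independent of $T$.

If this fails, there are $T_n$ and $t_n\in B_{T_n}$ with $t_n\to T_+$ and $Mk_{T_n}(t_n)\to0$. Let $\nu_n$ be the largest $r\le T_n/8$ with $|\psi(t_n,r)|=1$. By \eqref{eq:iota}, $R_n:=T_n/(8\nu_n)\to\infty$ and $|\psi(t_n,r)|\le1$ on $[\nu_n,T_n/8]$. Define solutions
\[
\psi_n(s,r):=\pm\psi(t_n\pm\nu_ns,\nu_nr),\qquad0\le s\le1 .
\]
The first sign is chosen so that $\psi_n(0,1)=1$, and the second so that the times stay in $I_{T_n}$. Then
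\[
\int_0^1\!\!\int_0^{R_n}(\p_s\psi_n)^2\,r\,dr\,ds\le Mk_{T_n}(t_n)\to0 .
\]
By equicontinuity, a subsequence converges locally uniformly on $[0,1]\times(0,\infty)$. The limit is a time independent solution $\phi(r)$ of \eqref{eq:wm} with finite energy, $\phi(1)=1$, and $\phi\le1$ for $r\ge1$. In the variable $x=\log r$, the function $\phi_x^2-\sin^2\phi$ is constant and integrable, hence zero. So $\phi_x=-\sin1$ at $r=1$. By ODE uniqueness, $\phi=\pi-Q_m$ for some $m>0$.

Since $\phi(r)\to\pi$ as $r\to0$, we get $\sup_{0\le s\le1}\bfd(\psi_n(s))\to0$. So Corollary \ref{c:short} applies to $\psi_n$ on $[0,1]$. The outer scales $\mu_n(0)$ are bounded, because \eqref{eq:close} and the monotonicity of $Q$ give
\[
Q_{\mu_n(0)}(2)\ge\psi_n(0,1)-\psi_n(0,2)-o(1)\to\phi(1)-\phi(2)>0 .
\]
Now \eqref{eq:short} reads $1\lesssim\mu_n(0)(\om_n(0)+\om_n(1))\to0$. This contradiction proves the claim.

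\emph{Step 3: conclusion.} Choose $0\le\fy_0\le1$ supported in $(1,2)\times[0,\frac18)$ and equal to $1$ on $[\frac54,\frac74]\times[0,\frac1{16}]$. At times $t\notin B_T$ we have $\cos\psi\ge\frac12$ on the support of $\fy$. So \eqref{eq:avg} and Step 2 give
\[
\frac12\iint\fy\,e\,r\,dr\,dt\le\iint\fy\,e\cos\psi\;r\,dr\,dt+12|B_T|=o(T).
\]
Hence $\inf_{t\in I_T}E(t;0,T/16)\to0$. Together with \eqref{eq:ss} for $\alpha=\frac1{32}$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

If $\iota=\pm1$, then $\bfd(\iota\psi(t))\to0$ by \eqref{eq:iota}. Proposition \ref{p:rate} shows that $T_+<\infty$ and that the second alternative holds.

Let $\iota=0$. We show that $T_+=\infty$ and that $\vec\psi$ scatters. Suppose that $T_+<\infty$. By Proposition \ref{p:empty} and Theorem \ref{t:ss}(a), there is $t_0$ with $E(t_0;0,T_+-t_0)<\eps_0$. Then $E(t_0;0,R)\le\eps_0$ for some $R>T_+-t_0$. Lemma \ref{l:cauchy}(a) gives $\|\psi\|_{S([t_0,T_+))}<\infty$, which is impossible. So $T_+=\infty$.

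Given $\eps>0$, use Theorem \ref{t:ss}(b) to choose $A$ with
\[
\limsup_{t\to\infty}E(t;t/2,t-A)\le\eps,\qquad E(0;A,\infty)\le\eps .
\]
By \eqref{eq:flux}, $E(t;0,t-A)$ is nondecreasing for $t>A$. By Proposition \ref{p:empty} it is therefore at most $\eps$. By \eqref{eq:flux} and conservation of energy, $E(t;t+A,\infty)\le\eps$ as well. Thus $|\psi|\lesssim\sqrt\eps$ for $|r-t|\ge A$, by \eqref{eq:ptwise}. On $|r-t|\le A$ the oscillation of $\psi(t)$ is at most $(8\log\frac{t+A}{t-A})^{1/2}$, which tends to $0$. Hence $\|\psi(t)\|_{L^\infty}\to0$, and $\vec\psi$ scatters by Lemma \ref{l:cauchy}(b).

This proves the two alternatives at $T_+$, and time reversal gives them at $T_-$.

Finally, suppose that $T_-$ and $T_+$ are both finite. Then $\|\psi_t\|_{L^2}\to0$ at both ends. Multiply \eqref{eq:vir1} by $\fy(r/R)$, where $\fy\ge0$ is a fixed cutoff equal to $1$ on $[0,1]$, and integrate. The boundary terms in time are $O(R\|\psi_t\|_{L^2})$ and vanish at $T_\pm$. So
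\[
\int_{T_-}^{T_+}\!\!\int_0^R\psi_t^2\,r\,dr\,dt\lesssim\int_{T_-}^{T_+}E(t;R,\infty)\,dt .
\]
The right side tends to $0$ as $R\to\infty$ by dominated convergence. Thus $\psi$ is stationary and hence global, a contradiction.\qed

\section{Construction of a Minimal Blow-up Solution}\label{s:constr}

\subsection{Proof of Theorem \ref{t:exist}}

Let $\vec\psi_n$ be the solution with data
\[
\vec\psi_n(0)=\big(\min\{Q_{1/n},\,\pi-Q\},\,0\big).
\]
The two profiles cross at $r=n^{-1/2}$, and $D(n^{-1/2})=0$. So $\E(\vec\psi_n)<8\pi$ by \eqref{eq:bog}, and $\vec\psi_n$ is global by Theorem \ref{t:main}. Moreover $\bfd_n(0)\to0$, and $\mu_n(0)\to1$ by dominated convergence.

Fix a small $\eta\in(0,\eta_1]$. As long as $\bfd_n\le\eta$ on $[0,t]$, Corollary \ref{c:short} gives $\mu_n\sim1$ and Lemma \ref{l:speed} gives $|(\sqrt{\la_n})'|\lesssim1$. Hence $\bfd_n(t)\lesssim\bfd_n(0)+t$. By continuity, there is $T>0$ such that $\bfd_n\le\eta$ on $[0,T]$ for all large $n$. Since $\p_t\psi_n(0)=0$, \eqref{eq:b} gives $b_n(0)=0$, and then
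\[
t\lesssim b_n(t)\lesssim\om_n(t)\qquad\text{on }[0,T].
\]

Fix $t_0\in(0,T)$. By the last inequality, $\de_n$ and $\la_n$ are bounded below on $[t_0,T]$, uniformly in $n$. So $\vec\psi_n$ is bounded in $L^\infty([t_0,T];\HH_0)$ by Proposition \ref{p:static}. By \eqref{eq:close} we also have $E_n(t;0,R)\lesssim(R/\la_n(t))^2+\eta^2$. If $\eta$ is a sufficiently small absolute constant, this is at most $\eps_0$ on $[t_0,T]$ for some $R=R(t_0)>0$. Finitely many applications of Lemma \ref{l:cauchy}(a) now bound $\|\psi_n\|_{S([t_0,T])}$ uniformly in $n$.

By equicontinuity, a subsequence of $\psi_n$ converges locally uniformly on $[0,T]\times(0,\infty)$ to a continuous function $\psi_c$, with $\psi_c(0,\cdot)=\pi-Q$. The limit inherits the bounds in $L^\infty([t_0,T];\HH_0)$ and $S([t_0,T])$ for every $t_0>0$. The nonlinearities in \eqref{eq:4d} converge pointwise and are $O(r^{-3})$, which is locally integrable on $\R^4$. So $\psi_c/r$ solves \eqref{eq:4d} in distributions on $(0,T)\times\R^4$, with right side in $L^1_tL^2_x$ locally in time. By the linear theory, $\vec\psi_c\in C((0,T);\HH_0)$. Thus $\vec\psi_c$ is a solution in the sense of Section \ref{s:cauchy}, and $\E(\vec\psi_c)\le8\pi$ by weak lower semicontinuity. Extend it to a maximal solution.

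As $t\to0^+$ we have $\psi_c(t,r)\to\pi-Q(r)$ for every $r>0$. Since $\pi-Q\notin H$, it follows that $T_-=0$. Since $\sup(\pi-Q)=\pi$, it also follows that $\bfd(\psi_c(t))\to0$. Proposition \ref{p:rate}, applied backward in time, gives $\E(\vec\psi_c)=8\pi$ and scales $\la_c(t)\to0$, $\mu(t)\to\mu_0$ such that
\[
\big\|\vec\psi_c(t)-(\vec Q_{\la_c(t)}-\vec Q_{\mu(t)})\big\|_{\HH_0}\to0 .
\]
The pointwise limit identifies $\mu_0=1$. Hence $\|Q_{\mu(t)}-Q\|_H\to0$, and \eqref{eq:rate} becomes $\la_c|\log\la_c|\sim t^2$. Finally, $T_+=\infty$ by Theorem \ref{t:main}.\qed

\end{document}
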